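\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}[theo]
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mU}{{\cal U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\Qed}{\hfill$\Box$\medskip}

\title{Tensor space for blob algebras:\\ Tilting modules by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Martin and
Ryom--Hansen \cite{MR} that $V^{\otimes 2n}$ is a full tilting module for
the blob algebra $b_n$ in its quasihereditary specialisations. The proof
consists of one rewriting rule and one dimension count.

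Let $V$ have dimension 2. For the Temperley--Lieb algebra $T_n$, the tilting
property of $V^{\otimes n}$ can be obtained from the commuting action of a
quantum group \cite{Donkin}. The blob algebra \cite{MS} extends $T_n$ by one
generator, and Martin and Woodcock \cite{MW03} found two actions $\rho$ and
$\rho'$ of it on $V^{\otimes 2n}$. These do not come with a quantum group,
so a direct argument is needed.

The argument for $\rho$ in \cite{MR} is an induction on $n$ through
localisation and globalisation functors. An Ext criterion reduces the problem
to the injectivity of an adjunction map. The dimension of the source of that
map is found from restriction rules, and is then matched by a recursively
constructed independent set in its image. Fullness comes from a further
recursion in two variables. Reeves \cite{Reeves} has carried this scheme over
to the symplectic blob algebra. We know of no other proof for $b_n$.

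Here we fold $V^{\otimes 2n}$ at its centre, so that it has a basis of words
of length $n$ in four letters $\sA,\sB,\sC,\sD$. The Temperley--Lieb
generators supply a rule for eliminating the subword $\sA\sB$. The words
which survive produce a filtration whose factors are {\em quotients} of
standard modules. The dimensions of these standard modules add up to exactly
$4^n$, so the factors {\em are} standard modules. No linear independence has
to be established, and no functors, Ext groups or restriction rules are used.
The same lines give the standard content of each permutation module, and
hence fullness. They also apply to $\rho'$, whose tilting property was left
open in \cite{MR}.

Several ingredients have earlier sources. From \cite{MR} we take the use of
selfduality, and the idea of finding the indecomposable tilting modules inside
permutation modules. Leading terms of tensors are used there and in
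\cite{MartinF}, to prove independence; our rewriting is the easy, spanning,
half of the method of \cite{Bergman}. Proposition~\ref{count} is an elementary
form of a counting principle familiar from the theory of good filtrations
(cf.\ \cite{Mathieu}). Chebyshev recursions like that of Lemma~\ref{rec} occur
in \cite{MR}, and for Temperley--Lieb tensor spaces in \cite{BM}.

The blob case is in section~\ref{blob}. Apart from the definitions, it depends
only on section~\ref{dims}.

\subsection{Preliminaries}\label{prelim}

Let $k$ be a field, $q\in k^\times$, $\gamma,\delta\in k$, $[2]=q+q^{-1}$ and
$n\geq1$. The blob algebra $b_n$ has generators $e,U_1,\ldots,U_{n-1}$,
subject to
\[
\begin{array}{lll}
U_i^2=[2]U_i, & U_iU_{i\pm1}U_i=U_i, & U_iU_j=U_jU_i\quad(|i-j|>1),\\[2pt]
e^2=\delta e, & U_1eU_1=\gamma U_1, & eU_i=U_ie\quad(i>1).
\end{array}
\]
The $U_i$ generate $T_n$. We assume that $\delta\neq0$, which excludes no
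quasihereditary case (see the footnote below), and we set $p_+=e/\delta$ and
$p_-=1-p_+$.

Write $S$ for either $T_n$ or $b_n$. For $0\leq j\leq n$ with $j\equiv n$
modulo 2, put
\[
E_j=U_{j+1}U_{j+3}\cdots U_{n-1},\qquad J_j=SE_jS .
\]
Thus $E_n=1$. Put $J_j=0$ for $j<0$. Then
\begin{equation}\label{drop}
U_iE_j\in J_{j-2}\qquad(1\leq i<j),
\end{equation}
because $U_i=U_iU_{i+1}\cdots U_{j-1}\cdots U_{i+1}U_i$, all these factors
commute with $E_j$, and $U_{j-1}E_j=E_{j-2}$.

The {\em weights} of $b_n$ are $-n,-n+2,\ldots,n$, and those of $T_n$ are the
nonnegative ones among these. For $T_n$ put $f_j=E_j$. For $b_n$ put
$f_0=E_0$, and $f_{\pm j}=p_\pm E_j$ for $j>0$. In both cases
$E_j=\sum_{|\lambda|=j}f_\lambda$. Define
\[
\Delta(\lambda)=\bigl(Sf_\lambda+J_{|\lambda|-2}\bigr)/J_{|\lambda|-2}.
\]
This is the usual module of half diagrams with $|\lambda|$ propagating lines,
the leftmost of which carries $p_\pm$ in the blob case. We call a filtration
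by such modules {\em standard}. We use three pieces of background.

\begin{itemize}
\item[(P1)] The dimension of $\Delta(\lambda)$ is the number of walks from $0$
to $\lambda$ with $n$ steps $\pm1$, taken in $\N=\{0,1,\ldots\}$ for $T_n$ and
in $\Z$ for $b_n$ \cite{Martin91,MS,MartinP}.

\item[(P2)] The algebra $S$ is cellular for the anti-involution fixing the
generators, with cell modules $\Delta(\lambda)$, where $\mu$ lies below
$\lambda$ if $|\mu|>|\lambda|$ \cite{GL,CGM}. It is quasihereditary if
$[2]\neq0$ \cite{MW00}. In a quasihereditary cellular algebra every cell chain
is a heredity chain \cite{KX}. So whenever $S$ is quasihereditary, the
$\Delta(\lambda)$ are its standard modules and their contravariant duals are
its costandard modules.\footnote{If $\delta=0$ then $b_n$ is still cellular,
but the cell spanned by $e$ modulo $J_{n-2}$ has square zero, so $b_n$ is not
quasihereditary. In \cite{MR} one has $\delta=q^m-q^{-m}$, and the hypothesis
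$[m]\neq0$ is to be read as $\delta\neq0$. The two differ only for $q=\pm1$.}

\item[(P3)] For quasihereditary $S$, the multiplicities $(M:\Delta(\lambda))$
do not depend on the standard filtration of $M$. A module is {\em tilting} if
it has both a standard and a costandard filtration. It is then a direct sum of
indecomposable tilting modules $T(\lambda)$. The standard factors of
$T(\lambda)$ are $\Delta(\lambda)$, once, and modules $\Delta(\mu)$ with
$|\mu|>|\lambda|$ \cite{Ringel}, \cite[Appendix]{Donkin}. A tilting module is
{\em full} if every $T(\lambda)$ is a summand of it.
\end{itemize}

\section{The `crypto--tensor' representations, folded}\label{reps}

Denote the basis vectors of $V$ by $1$ and $2$, and write tensors as
sequences. For $z\in k^\times$ and $\chi\in k$, let $\mU^z(\chi)$ be the
symmetric operator on $V\otimes V$ given by
\[
11\mapsto0,\qquad 12\mapsto z\,12+21,\qquad 21\mapsto 12+z^{-1}21,\qquad
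22\mapsto\chi\,22 .
\]
The operator $\mU^z=\mU^z(0)$ has rank one, with image spanned by $z\,12+21$.
A subscript $i$ means that an operator acts on tensor factors $i$ and $i+1$.
The action of $T_n$ on $V^{\otimes n}$ is $U_i\mapsto\mU^q_i$.

Now let $a,x,r\in k^\times$ satisfy $a^4=-1$ and $x^2=q$. Put $s=a^5x$ and
$t=a^3x$, so that $st=q$. The actions of \cite{MW03,MR} on $V^{\otimes2n}$ are
\[
U_i\mapsto\mU^s_{n-i}\,\mU^t_{n+i},\qquad e\mapsto a^{-2}\,\mU^r(\chi)_n ,
\]
with $\chi=0$ for $\rho$ and $\chi=r+r^{-1}$ for $\rho'$. They satisfy the
blob relations with
\[
\delta=a^{-2}(r+r^{-1}),\qquad \gamma=a^{-2}(r/q+q/r)+\chi .
\]
For $\rho$, the choice $r=a^2q^m$ gives the parameters $\delta=q^m-q^{-m}$ and
$\gamma=q^{m-1}-q^{1-m}$ of \cite{MR}. (For $\rho'$ the value of $\gamma$ is
shifted by $\chi$. We never use this value.)

The {\em excess} of a sequence is its number of 1s minus its number of 2s. All
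the actions above preserve it. Tensor space is therefore the direct sum of the
{\em permutation modules} $M_n(d)$, spanned by the sequences of excess $d$.

To fold $V^{\otimes2n}$, group factors $n+1-i$ and $n+i$, in this order, into
the $i$th factor of $W^{\otimes n}$. Here $W=V\otimes V$, with basis
\[
\sA=21,\qquad\sB=12,\qquad\sC=11,\qquad\sD=22 .
\]
Folding the vector $(s\,12+21)\otimes(t\,12+21)$ gives
\begin{equation}\label{omega}
\omega=q\,\sA\sB+\sB\sA+s\,\sD\sC+t\,\sC\sD\;\in\;W\otimes W .
\end{equation}
So $U_i$ acts only on factors $i$ and $i+1$ of $W^{\otimes n}$, and its image
on these two factors is $k\omega$.

The generator $e$ acts only on the first factor, as $a^{-2}\mU^r(\chi)$. It
preserves the plane spanned by $\sA$ and $\sB$, and $\sA$ is not an
eigenvector. Hence $\sA^+=p_+\sA$ and $\sA^-=p_-\sA$ form a basis of this
plane. We obtain bases $X_\pm$ of $p_\pm W$:
\[
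\begin{array}{lll}
X_+=\{\sA^+\}, & X_-=\{\sA^-,\sC,\sD\} & \mbox{for }\rho;\\[2pt]
X_+=\{\sA^+,\sD\}, & X_-=\{\sA^-,\sC\} & \mbox{for }\rho'.
\end{array}
\]
The letters $\sC$ and $\sD$ have excess $2$ and $-2$. The other letters, and
$\omega$, have excess $0$.

\section{Temperley--Lieb tensor space}

We first set out the counting argument, for both algebras. We then illustrate
it on $T_n$.

\subsection{Dimension considerations}\label{dims}

Let $v$ be a function on $\N$ (for $T_n$) or on $\Z$ (for $b_n$) with
$v(0)=1$. Suppose that for every $\lambda$ the sum of $v$ over the neighbours
of $\lambda$ is $Nv(\lambda)$. Then
\begin{equation}\label{walk}
\sum_\lambda v(\lambda)\dim\Delta(\lambda)=N^n .
\end{equation}
Indeed, by (P1) the left side is the sum of $v(\mbox{endpoint})$ over all walks
of $n$ steps from $0$, and each step multiplies such a sum by $N$.

\begin{pr}\label{count}
Let $M=\bigoplus_dM_d$ be a finite dimensional direct sum of $S$--modules. For
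each weight $\lambda$ let $Y_\lambda$ be a finite subset of $f_\lambda M$, each
element of which lies in some $M_d$. Suppose that
\begin{itemize}
\item[(a)] $Y_\lambda$ spans $f_\lambda M$ modulo $J_{|\lambda|-2}M$, for every
$\lambda$;
\item[(b)] $\sum_\lambda|Y_\lambda|\dim\Delta(\lambda)=\dim M$.
\end{itemize}
Then each $M_d$ has a standard filtration in which $\Delta(\lambda)$ occurs
$|Y_\lambda\cap M_d|$ times.
\end{pr}

\Proof By (a),
\[
J_jM=\sum_{|\lambda|=j}Sf_\lambda M\;\subseteq\;
J_{j-2}M+\sum_{|\lambda|=j}SY_\lambda ,
\qquad\mbox{so}\qquad
J_jM\subseteq\sum_{|\lambda|\leq j}SY_\lambda .
\]
List the elements of all the $Y_\lambda$ as $y_1,y_2,\ldots$, with
$y_i\in Y_{\lambda_i}$ and $|\lambda_1|\leq|\lambda_2|\leq\cdots$. Put
$M^i=Sy_1+\cdots+Sy_i$ and $M^0=0$. By the inclusion above, this chain ends at
$J_nM=M$, and $J_{|\lambda_i|-2}M\subseteq M^{i-1}$.

Write $y_i=f_{\lambda_i}z$ with $z\in M$. The map $S\to M/M^{i-1}$,
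$c\mapsto cz$, kills $J_{|\lambda_i|-2}$ and takes $Sf_{\lambda_i}$ onto
$M^i/M^{i-1}$. It therefore induces a surjection
$\Delta(\lambda_i)\to M^i/M^{i-1}$. By (b), all these surjections are
isomorphisms.

Finally, each $M^i$ is the direct sum of its intersections with the $M_d$. In
passing from $M^{i-1}$ to $M^i$, only the intersection containing $y_i$
changes. \Qed

\begin{lem}\label{tilt}
Let $S$ be quasihereditary. Let $P$ be a module with a standard filtration, on
which the generators act by symmetric matrices. Then $P$ is tilting. If
$\Delta(\lambda)$ occurs in $P$, and no $\Delta(\mu)$ with $|\mu|<|\lambda|$
does, then $T(\lambda)$ is a summand of $P$.
\end{lem}

\Proof The module $P$ is its own contravariant dual, so by (P2) it also has a
costandard filtration. By (P3), $\Delta(\lambda)$ occurs in a summand $T(\mu)$
with $\mu=\lambda$ or $|\mu|<|\lambda|$. The second case is excluded, since
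$\Delta(\mu)$ occurs in $T(\mu)$. \Qed

\subsection{Sorting}

\begin{theo}
If $T_n$ is quasihereditary then every $M_n(d)\subseteq V^{\otimes n}$ is
tilting, and $V^{\otimes n}$ is full tilting.
\end{theo}

\Proof Put $M=V^{\otimes n}$ and $\theta=q\,12+21$. Then
$f_jM=V^{\otimes j}\otimes\theta^{\otimes(n-j)/2}$. By (\ref{drop}), modulo
$J_{j-2}M$ we may replace $12$ by $-q^{-1}21$ anywhere in the first $j$
factors. So (a) holds for the set $Y_j$ of the $j+1$ vectors
$2\cdots21\cdots1\otimes\theta^{\otimes(n-j)/2}$. Condition (b) is
(\ref{walk}) with $v(j)=j+1$ and $N=2$. The elements of $Y_j$ have excess
$-j,-j+2,\ldots,j$. Hence $M_n(d)$ has a standard filtration with one factor
$\Delta(j)$ for each weight $j\geq|d|$. By Lemma~\ref{tilt} it is tilting, and
has $T(|d|)$ as a summand. \Qed

\section{The blob tensor space}\label{blob}

Now let $M=V^{\otimes2n}=W^{\otimes n}$, with $b_n$ acting by $\rho$ or by
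$\rho'$.

For $j\geq1$, a {\em word of weight $\pm j$} is a tensor $w=w_1w_2\cdots w_j$
with $w_1\in X_\pm$ and $w_2,\ldots,w_j\in\{\sA,\sB,\sC,\sD\}$. The only word
of weight $0$ is the empty word. Call a word {\em reduced} if no $\sB$ in it
comes directly after an $\sA$, $\sA^+$ or $\sA^-$. For $\lambda\in\Z$, let
$v(\lambda)$ be the number of reduced words of weight $\lambda$. If $\lambda$
is a weight of $b_n$ and $w$ has weight $\lambda$, put
\[
\widehat w=w\otimes\omega^{\otimes(n-|\lambda|)/2}\in M .
\]
By section~\ref{reps}, the $\widehat w$ for all words $w$ of weight $\lambda$
form a basis of $f_\lambda M$.

\medskip\noindent
{\bf Example.} Take $n=2$ and the action $\rho$. There is one reduced word of
weight $0$. There are three of weight $2$, namely $\sA^+\sA$, $\sA^+\sC$ and
$\sA^+\sD$. Of the twelve words of weight $-2$, all but $\sA^-\sB$ are reduced.
The submodule $J_0M$ contains $p_+\omega$ and $p_-\omega$, and these eliminate
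$\sA^+\sB$ and $\sA^-\sB$. The modules $\Delta(0),\Delta(2),\Delta(-2)$ have
dimensions $2,1,1$, and $2+3+11=4^2$.

\begin{lem}\label{rewrite}
For each weight $\lambda$ of $b_n$, the vectors $\widehat w$ with $w$ reduced
of weight $\lambda$ span $f_\lambda M$ modulo $J_{|\lambda|-2}M$.
\end{lem}

\Proof Let $w$ have weight $\lambda=\pm j$, with a forbidden pair in positions
$i$ and $i+1$. By (\ref{drop}), the submodule $J_{j-2}M$ contains
\[
U_iE_jM=W^{\otimes(i-1)}\otimes\omega\otimes W^{\otimes(j-i-1)}
\otimes\omega^{\otimes(n-j)/2},
\]
and hence also the image of this space under $p_\pm$. So by (\ref{omega}),
modulo $J_{j-2}M$, we may replace the pair in $\widehat w$ according to
\[
\begin{array}{rcll}
\sA\sB&\longrightarrow&-q^{-1}\bigl(\sB\sA+s\,\sD\sC+t\,\sC\sD\bigr)
&\quad(i>1),\\[4pt]
\sA^\pm\sB&\longrightarrow&
-q^{-1}\bigl((p_\pm\sB)\sA+s\,(p_\pm\sD)\sC+t\,(p_\pm\sC)\sD\bigr)
&\quad(i=1).
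\end{array}
\]
In the second line, expand the first factors in the basis $X_\pm$. In every
resulting word the $\sB$ in position $i+1$ has either moved left or
disappeared, and no other $\sB$ has been created. The sum of the positions of
the $\sB$s has thus decreased, so the process terminates. \Qed

\begin{lem}\label{rec}
We have $v(0)=1$, and $v(\lambda+1)+v(\lambda-1)=4v(\lambda)$ for all
$\lambda\in\Z$.
\end{lem}

\Proof For $\lambda=0$ the equation says that $|X_+|+|X_-|=4$. Let $j\geq1$. A
reduced word of weight $\pm(j+1)$ is obtained by appending one of four letters
to a reduced word of weight $\pm j$. The only forbidden move is to append $\sB$
to a word ending in $\sA$ or $\sA^\pm$. Deleting that last letter shows that
there are $v(\pm(j-1))$ such words. Hence
$v(\pm(j+1))=4v(\pm j)-v(\pm(j-1))$. \Qed

\begin{theo}\label{main}
Let $b_n$ act on $V^{\otimes2n}$ by $\rho$ or $\rho'$, with $\delta\neq0$. Then
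each $M_n(d)$ has a standard filtration, with one factor $\Delta(\lambda)$ for
each reduced word of weight $\lambda$ and excess $d$
$(\lambda=-n,-n+2,\ldots,n)$. Thus $V^{\otimes2n}$ has a standard filtration
with $v(\lambda)$ factors $\Delta(\lambda)$.

If $b_n$ is quasihereditary, in particular if $[2]\neq0$, then $V^{\otimes2n}$
and all the $M_n(d)$ are tilting modules.
\end{theo}

\Proof Apply Proposition~\ref{count} with
$Y_\lambda=\{\widehat w\;|\;w\mbox{ reduced of weight }\lambda\}$. Each
$\widehat w$ lies in $M_n(d)$, where $d$ is the excess of $w$. Condition (a) is
Lemma~\ref{rewrite}. Condition (b) follows from Lemma~\ref{rec} and
(\ref{walk}) with $N=4$. The generators act on $M_n(d)$ by symmetric matrices
in the basis of sequences, so Lemma~\ref{tilt} gives the last statement. \Qed

\subsection{Fullness}

\begin{cor}
If $b_n$ is quasihereditary then $\rho$ and $\rho'$ are full tilting modules.
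\end{cor}

\Proof Let $\lambda$ be a weight and $j=|\lambda|$. Take $w=\sC^j$ if
$\lambda\leq0$, and $w=\sA^+\sC^{j-1}$ if $\lambda>0$. This is a reduced word of
weight $\lambda$, whose excess $d$ is at least $2j-2$. If $\mu$ is a weight of
$b_n$ with $|\mu|<j$ then $|\mu|\leq j-2$, so words of weight $\mu$ have excess
at most $2j-4$. By Theorem~\ref{main}, $\Delta(\lambda)$ occurs in $M_n(d)$ and
no such $\Delta(\mu)$ does. By Lemma~\ref{tilt}, $T(\lambda)$ is a summand of
$M_n(d)$. \Qed

\section{On the standard content of $\rho$ and $\rho'$}

The multiplicities in Theorem~\ref{main} are determined by Lemma~\ref{rec} and
the values $v(\pm1)=|X_\pm|$:
\[
\begin{array}{c|rrrrrrrrr}
\lambda&-4&-3&-2&-1&0&1&2&3&4\\ \hline
\rho&153&41&11&3&1&1&3&11&41\\
\rho'&97&26&7&2&1&2&7&26&97
\end{array}
\]
The first row is the standard content found in \cite[\S4]{MR}. The second was
computed in \cite[\S5]{MR} on the assumption that $\rho'$ has a standard
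filtration, which we have now proved.

For permutation modules, Theorem~\ref{main} replaces the recursion of
\cite[\S4.1]{MR} by a direct count. For example, under $\rho$ and for $n$ even
we have $(M_n(2):\Delta(-2))=3$, from the words $\sA^-\sC$, $\sC\sA$ and
$\sC\sB$.

\section{Discussion}

The injectivity statement at the centre of \cite{MR} now follows as a
consequence. Let $[2]\neq0$, $n\geq2$ and $\epsilon=U_{n-1}/[2]$, and consider
the multiplication map
\[
\varphi_n:\;b_n\epsilon\otimes_{\epsilon b_n\epsilon}\epsilon M
\longrightarrow M .
\]
Its image $J_{n-2}M$ is the term of our filtration which collects the factors
with $|\lambda|<n$, so it has dimension $r_n=4^n-v(n)-v(-n)$. The functor
$b_n\epsilon\otimes_{\epsilon b_n\epsilon}\epsilon(-)$ is right exact. It fixes
$\Delta(\lambda)$ for $|\lambda|<n$ and kills $\Delta(\pm n)$ \cite{MW00}. So
the source of $\varphi_n$ has dimension at most $r_n$, and $\varphi_n$ is
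injective. Lemma~\ref{rec} then gives the recursion
$r_n=4r_{n-1}+4^{n-2}-r_{n-2}$ of \cite{MR} for $n\geq3$, with $r_1=0$ and
$r_2=2$.

The identity $\sum_\lambda v(\lambda)\dim\Delta(\lambda)=4^n$ is displayed at
the end of \cite{MR}, as a summary of the results there. In the present proof
it is obtained first, by counting words, and it does the work of the
independence argument. We have not addressed the further problem raised in
\cite{MR}, that of finding a Lie theoretic presentation of the Ringel dual
$\mathrm{End}_{b_n}(V^{\otimes2n})$.

\begin{thebibliography}{99}

\bibitem{BM} G Benkart and D Moon,
{\em Tensor product representations of Temperley--Lieb algebras and Chebyshev
polynomials}, Fields Inst.\ Commun.\ {\bf 45} (2005), 57--80.

\bibitem{Bergman} G M Bergman,
{\em The diamond lemma for ring theory},
Adv.\ Math.\ {\bf 29} (1978), 178--218.

\bibitem{CGM} A G Cox, J J Graham and P P Martin,
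{\em The blob algebra in positive characteristic},
J.\ Algebra {\bf 266} (2003), 584--635.

\bibitem{Donkin} S Donkin,
{\em The $q$--Schur algebra},
LMS Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem{GL} J J Graham and G I Lehrer,
{\em Cellular algebras},
Invent.\ Math.\ {\bf 123} (1996), 1--34.

\bibitem{KX} S K\"onig and C C Xi,
{\em When is a cellular algebra quasi-hereditary?},
Math.\ Ann.\ {\bf 315} (1999), 281--293.

\bibitem{Martin91} P P Martin,
{\em Potts models and related problems in statistical mechanics},
World Scientific, 1991.

\bibitem{MartinF} P P Martin,
{\em A faithful tensor space representation for the blob algebra},
arXiv:math/0312377.

\bibitem{MartinP} P P Martin,
{\em Pascal's triangle and word bases for blob algebra ideals},
arXiv:0706.1655.

\bibitem{MR} P P Martin and S Ryom--Hansen,
{\em Virtual algebraic Lie theory: Tilting modules and Ringel duals for blob
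algebras}, Proc.\ London Math.\ Soc.\ {\bf 89} (2004), 655--675.
Section numbers refer to arXiv:math/0210063.

\bibitem{MS} P P Martin and H Saleur,
{\em The blob algebra and the periodic Temperley--Lieb algebra},
Lett.\ Math.\ Phys.\ {\bf 30} (1994), 189--206.

\bibitem{MW00} P P Martin and D Woodcock,
{\em On the structure of the blob algebra},
J.\ Algebra {\bf 225} (2000), 957--988.

\bibitem{MW03} P P Martin and D Woodcock,
{\em Generalized blob algebras and alcove geometry},
LMS J.\ Comput.\ Math.\ {\bf 6} (2003), 249--296.

\bibitem{Mathieu} O Mathieu,
{\em Filtrations of $G$--modules},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 23} (1990), 625--644.

\bibitem{Reeves} A Reeves,
{\em Tilting modules for the symplectic blob algebra},
arXiv:1111.0146.

\bibitem{Ringel} C M Ringel,
{\em The category of modules with good filtrations over a quasi-hereditary
algebra has almost split sequences},
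Math.\ Z.\ {\bf 208} (1991), 209--223.

\end{thebibliography}
\end{document}
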